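\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\zar}{\mathrm{zar}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Transfers of bounded ramification]{Homotopy invariant presheaves with transfers of bounded ramification}
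\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strict homotopy invariance theorem of Garkusha and Panin concerns presheaves on which all framed correspondences act. We determine how much ramification the transfers have to allow. Over every field of positive characteristic, transfers along finite \'etale morphisms are enough. In particular, every $\A^1$-invariant \'etale sheaf of abelian groups over such a field has $\A^1$-invariant Nisnevich cohomology. In characteristic zero this is false, but framed correspondences with at most double zeros are enough. In both cases only correspondences of level one are used, and the transfers need not be compatible with composition.
\end{abstract}

\keywords{Motivic homotopy theory, framed presheaves, finite \'etale transfers}
\subjclass[2020]{14F42, 14F20}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's theorem on homotopy invariant presheaves with transfers~\cite{Voe1} is what makes his category of motives accessible to computation. Framed correspondences~\cite{Voe2} serve the same purpose in stable motivic homotopy theory, and the corresponding theorem is due to Garkusha and Panin~\cite[Theorem~1.1]{GP}. Let $k$ be an infinite field and $\F$ an $\A^1$-invariant quasi-stable $\ZZ F_*$-presheaf of abelian groups on $Sm/k$ (of $\ZZ[1/2]$-modules if $\chr k=2$). They prove that the sheaf $\F_{\nis}$ is $\A^1$-invariant. For perfect $k$ they prove that it is \emph{strictly $\A^1$-invariant}, that is,
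$$H^n_{\nis}(X,\F_{\nis})\xrightarrow{\ \sim\ }H^n_{\nis}(X\times\A^1,\F_{\nis})\qquad\text{for all }X\in Sm/k,\ n\geq0.$$

Subsequent work has dealt with the assumptions on $k$. Characteristic $2$ was treated by Druzhinin and Panin~\cite{DP}, and finite fields in~\cite{DKy} and~\cite[Appendix~B]{EHKSY}. The most general statement, for every field and with integral coefficients, is Druzhinin's~\cite{Dr}. Garkusha~\cite{Ga} has given a different proof for imperfect fields after inverting the characteristic. Other categories of correspondences are treated in~\cite{DKo}. All these results assume transfers along covers with arbitrary ramification.

The aim of this paper is to reduce the transfers as far as possible. Recall that a framed correspondence $c=(Z,\V,\phi;g)\in Fr_1(X,Y)$ of level one consists of a closed subset $Z\subset\A^1_X$ finite over $X$, an \'etale neighbourhood $\V$ of $Z$, a function $\phi$ on $\V$ with zero set $Z$, and a morphism $g\colon\V\to Y$. These data are taken up to refinement of $\V$. We give the support $Z$ the scheme structure $\{\phi=0\}$. The \emph{multiplicity} of $c$ is the largest order of a zero of $\phi$ on a geometric fibre of $\V\to X$. It is at most $1$ exactly when $Z$ is \'etale over $X$. Write $Fr_1^{\leq m}(X,Y)$ for the set of correspondences of multiplicity at most $m$, and put $\sigma_X=(X\times0,\A^1_X,T;pr_X)$, where $T$ is the coordinate on $\A^1$.

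\begin{defs}\label{def}
Let $m\geq1$. An \emph{$m$-framed presheaf} is a presheaf of abelian groups $\F$ on $Sm/k$ with homomorphisms $c^*\colon\F(Y)\to\F(X)$, for $c\in Fr_1^{\leq m}(X,Y)$, such that:
\begin{itemize}
\item[(T1)] $(b\circ c\circ a)^*=a^*c^*b^*$ for morphisms $a,b$ of smooth varieties;
\item[(T2)] if the support of $c$ is $Z_1\sqcup Z_2$, then $c^*=c_1^*+c_2^*$, where $c_i$ is the part of $c$ supported on $Z_i$;
\item[(T3)] every $\sigma_X^*$ is bijective.
\end{itemize}
\end{defs}

No relation between $c^*$ and the composition of correspondences is required. A quasi-stable $\ZZ F_*$-presheaf is $m$-framed for every $m$. Put
$$m(k)=1\ \text{ if }\chr k>0,\qquad m(k)=2\ \text{ if }\chr k=0.$$

\begin{thm}[Main]\label{main}
Let $k$ be any field and let $m\geq 1$.
\begin{itemize}
\item[(1)] Suppose $m\geq m(k)$, and let $\F$ be an $\A^1$-invariant $m$-framed presheaf. Then $\F_{\nis}$ is strictly $\A^1$-invariant. Moreover $\F_{\zar}=\F_{\nis}$, and $H^n_{\zar}(X,\F_{\zar})=H^n_{\nis}(X,\F_{\nis})$ for all $X\in Sm/k$ and $n\geq0$.
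\item[(2)] Suppose $m<m(k)$. Then there is an $\A^1$-invariant $m$-framed presheaf $\F$ such that $\F_{\nis}$ is not $\A^1$-invariant. There is also an $\A^1$-invariant $m$-framed Nisnevich sheaf $\G$ with $H^1_{\nis}(\A^1_k,\G)\neq0$.
\end{itemize}
\end{thm}

The maps $\sigma_X^*$ form an automorphism of the presheaf $\F$, so they act bijectively on $\F_{\nis}$ and on its cohomology. Thus part~(1) contains the theorem of Garkusha and Panin and its extension to all fields. Our proof uses neither of them.

The case of positive characteristic can be stated without framings. Say that a presheaf of abelian groups $\F$ has \emph{finite \'etale transfers} if every finite \'etale morphism $Z\to X$ in $Sm/k$ has a homomorphism $tr_{Z/X}\colon\F(Z)\to\F(X)$, these are compatible with base change and additive in $Z$, and $tr_{X/X}=\id$. The formula $c^*=tr_{Z/X}\circ(g|_Z)^*$ makes $\F$ a $1$-framed presheaf. Additive presheaves on the category of finite \'etale correspondences, studied by Bachmann~\cite{Ba1}, have such transfers. So does every \'etale sheaf of abelian groups, by means of the trace.

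\begin{cor}\label{cor:etale}
Let $k$ be a field of positive characteristic.
\begin{itemize}
\item[(1)] If $\F$ is an $\A^1$-invariant presheaf with finite \'etale transfers, then $\F_{\zar}=\F_{\nis}$ is strictly $\A^1$-invariant.
\item[(2)] Every $\A^1$-invariant \'etale sheaf of abelian groups on $Sm/k$ has $\A^1$-invariant Nisnevich cohomology.
\item[(3)] For any presheaf $\F$ with finite \'etale transfers, the Suslin complex $\F(\Delta^\bullet\times-)$ has $\A^1$-invariant Nisnevich hypercohomology, equal to its Zariski hypercohomology.
\end{itemize}
\end{cor}

\begin{proof}
Parts (1) and (2) are special cases of Theorem~\ref{main}. In (3), the homology presheaves of the Suslin complex have finite \'etale transfers and are $\A^1$-invariant~\cite[Corollary~2.19]{MVW}. Apply Theorem~\ref{main} to the hypercohomology spectral sequences. They converge because both topologies have finite cohomological dimension.
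\end{proof}

The plan of the proof, by injectivity and excision theorems, is that of~\cite{Voe1,GP}. The homotopies used there have uncontrolled ramification and level, so we construct different ones. Their supports are plane curves $W\subset\A^2$ on which the coordinate $t$ is \'etale, projected to the line by $t+f(w)$. In characteristic $p$ we take $f$ to be a constant times a $p$-th power, so that the projection is both finite and \'etale. Adding $p$-th powers to make an \'etale map finite is a device that goes back to Abhyankar and was developed by Kedlaya~\cite{Ke} and Achinger~\cite{Ac}. In characteristic zero, a general choice of the constant produces only double points. Apart from standard algebraic geometry, the only outside result needed for Theorem~\ref{main} is Gabber's presentation lemma.

Throughout, $p=\chr k\geq0$ and $N=\max(2,p)$. In Sections~\ref{s:thms}--\ref{s:coh} \emph{the field $k$ is infinite, $m=m(k)$, and $\F$ is an $\A^1$-invariant $m$-framed presheaf}. Finite fields are treated in Section~\ref{s:finite}, and Theorem~\ref{main}(2) is proved in Section~\ref{s:counter}.

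\section{Four auxiliary theorems}\label{s:thms}

In this section we state four theorems about $\F$ and derive from them the following part of Theorem~\ref{main}.

\begin{thm}\label{H0}
The sheaf $\F_{\nis}$ is $m$-framed and $\A^1$-invariant, and $\F_{\zar}=\F_{\nis}$.
\end{thm}

We begin with some reductions, valid over any field. Replacing $c^*$ by $c^*(\sigma_Y^*)^{-1}$, \emph{we assume that $\sigma_X^*=\id$}. By (T2), a correspondence with empty support acts by zero. Applying (T2) to $\sigma_{X_1\sqcup X_2}$, we see that $\F$ takes finite disjoint unions to products.

An \emph{essentially smooth} scheme is a noetherian scheme which is a cofiltered limit of smooth $k$-varieties with affine \'etale transition maps. Presheaves are extended to such schemes by colimits, and Nisnevich cohomology commutes with these limits. A correspondence to a smooth variety descends to a finite stage, as does a bound on its multiplicity. Hence the operations $c^*$ and the axioms extend to essentially smooth sources and targets. \'Etale neighbourhoods are separated and of finite type.

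\begin{lem}\label{sheafify}
Over any field, the Nisnevich sheaf associated with an $m$-framed presheaf $\F$ is $m$-framed, compatibly with $\F\to\F_{\nis}$.
\end{lem}

\begin{proof}
Let $c=(Z,\V,\phi;g)\in Fr_1^{\leq m}(X,Y)$ and let $Y'\to Y$ be a Nisnevich cover. Over a henselization of $X$ the support is a finite union of disjoint henselian local schemes, so its map to $Y$ lifts to $Y'$. An open part of $\V\times_YY'$ is then an \'etale neighbourhood of the support. Hence, Nisnevich locally on $X$, the correspondence $c$ lifts to a correspondence $c'$ with target $Y'$.

Given $\alpha\in\F_{\nis}(Y)$, choose $Y'$ and a representative $\alpha'\in\F(Y')$. Two lifts, with targets $Y'$ and $Y''$, come from a lift with target $Y'\times_YY''$, and two representatives agree on a cover of that scheme. So the local sections $c'^*\alpha'$ of $\F_{\nis}$ are independent of all choices, and they glue to a section $c^*\alpha$. The axioms can be checked locally.
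\end{proof}

\begin{thm}[Local injectivity]\label{inj}
If $U$ is an essentially smooth local scheme with function field $K$, then $\F(U)\to\F(K)$ is injective.
\end{thm}

\begin{thm}[Purity]\label{purity}
Suppose $\F$ is a Nisnevich sheaf. If $X$ is essentially smooth and $Y\subset X$ is closed of codimension at least $2$, then $\F(X)\to\F(X-Y)$ is bijective.
\end{thm}

In the next two theorems $U=\Spec R$ is an essentially smooth local scheme of dimension at most $1$. Further, $P\in R[T]$ is monic and nonconstant, $Z=\{P=0\}\subset\A^1_U$, and $\pi\colon C\to\A^1_U$ is an \'etale neighbourhood of $Z$.

\begin{thm}[Injective excision]\label{injexc}
Suppose $R=K$ is a field. If $\alpha\in\F(\A^1_K-Z)$ and $\pi^*\alpha$ extends to $C$, then the germ of $\alpha$ at the generic point comes from $\F(K)$.
\end{thm}

\begin{thm}[Surjective excision]\label{surexc}
Suppose $\F$ is a Nisnevich sheaf. For every $\beta\in\F(C-Z)$ there is $\gamma\in\F(\A^1_U-Z)$ such that $\pi^*\gamma-\beta$ extends to $C$.
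\end{thm}

\begin{proof}[Proof of Theorem~\ref{H0}]
Put $\G=\F_{\nis}$. It is $m$-framed by Lemma~\ref{sheafify}. Let $X$ be irreducible and essentially smooth, with function field $K$. Theorem~\ref{inj} for the henselizations of $X$ shows that
\begin{equation}\label{generic}
\G(X)\to\G(K)=\F(K)\quad\text{is injective.}
\end{equation}

Let $\alpha\in\G(\A^1_K)$. For some $Z$ and $C$ as above, $\alpha$ is represented by elements $\alpha_0\in\F(\A^1_K-Z)$ and $\alpha_1\in\F(C)$. They agree at the generic points of $C$. After deleting finitely many closed points of $C-Z$, they agree on $C-Z$. By Theorem~\ref{injexc} and~\eqref{generic}, $\alpha$ comes from $\G(K)$. It follows that a section of $\G$ over $\A^1_X$ which vanishes on $X\times0$ vanishes on $\A^1_K$, and hence is zero by~\eqref{generic}. So $\G$ is $\A^1$-invariant.

The presheaf kernel and cokernel of $\F\to\G$ are therefore $\A^1$-invariant and $m$-framed. They vanish on function fields, hence on local rings by Theorem~\ref{inj}. Thus $\F_{\zar}=\G$.
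\end{proof}

\section{Notation and conventions}

\begin{notn}
Let $c=(Z,\V,\phi;g)\in Fr_1(X,Y)$, let $Y^\circ\subset Y$ be open, and let $X'\to X$ be a morphism. We say that $c$ \emph{lands in $Y^\circ$ over $X'$} if $g$ maps $Z\times_XX'$ into $Y^\circ$. After shrinking the neighbourhood, $c$ then defines an element of $Fr_1(X',Y^\circ)$. We keep the symbol $c^*$ for the resulting map $\F(Y^\circ)\to\F(X')$. We write $\phi'=\partial\phi/\partial T$.
\end{notn}

\begin{notn}
If $\phi$ is a function on a Zariski open $\V\subset\A^1_X$ whose zero scheme $Z$ is finite over $X$, put
$$[\phi]=(Z,\V,\phi;\mathrm{incl})\in Fr_1(X,\A^1_X).$$

Now let $Z\subset\A^1_X$ be a closed subscheme, finite \'etale over $X$. Let $u\in\OO(Z)^\times$, let $g\colon Z\to Y$ be a morphism, and put $w=T|_Z$. The graph $\{T=w\}$ is open and closed in the preimage of $Z$ in $\A^1_Z$. Deleting the rest of this preimage gives an \'etale neighbourhood $\V_Z$ of $Z$ in $\A^1_X$. Put
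$$[Z,u;g]=(Z,\V_Z,u\cdot(T-w);g\circ pr_Z)\in Fr_1^{\leq1}(X,Y).$$
For $u\in\OO(X)^\times$, let $\langle u\rangle$ be the endomorphism $[X\times0,u;\id]^*$ of $\F(X)$. Thus $\langle1\rangle=\id$.
\end{notn}

\begin{rem}
A \emph{general} polynomial or section is a general $k$-linear combination of a fixed finite set of generators. Since $k$ is infinite, $k^r$ is Zariski dense in $\A^r_\Omega$ for every field $\Omega\supset k$. So we may count dimensions over any algebraically closed field $\Omega\supset k$. If $p=0$, we also use that a function on a smooth variety over $\Omega$ has finitely many critical values.
\end{rem}

\section{Some elementary homotopies}

The first lemma holds over any field. It adapts homotopies of~\cite[\S\S4, 13]{GP}.

\begin{lem}\label{elem}
Let $c=(Z,\V,\phi;g)\in Fr_1^{\leq m}(X,Y)$.
\begin{itemize}
\item[(a)] If $e\in\OO(\V)^\times$ equals $1$ on $Z_{\mathrm{red}}$, then replacing $\phi$ by $e\phi$ does not change $c^*$.
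\item[(b)] If $Z$ is \'etale over $X$, then $c^*=[Z,\phi'|_Z;g|_Z]^*$.
\item[(c)] If $Z\to X$ is an isomorphism, then $c^*=\langle\phi'|_Z\rangle\circ(g|_Z)^*$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Use the framing $(1+\lambda(e-1))\phi$ on the open part of $\A^1\times\V$ where its first factor is invertible.

(b) We may assume that $\V$ refines $\V_Z$. Use the coordinate $\tau=T-w$ on $\A^1_Z$. Then $\phi=e\tau$, where $e$ is a unit with $e|_Z=\phi'|_Z$. Let $\V'$ be the pull-back of $\V$ along the map $\A^1\times\A^1_Z\to\A^1_Z$, $(\lambda,\tau)\mapsto\lambda\tau$, and let $q\colon\V'\to\V$ be the projection. The scheme $\V'$ is \'etale over $\A^1\times\A^1_X$. Delete from it the part of the preimage of $\A^1\times Z$ complementary to $\{\tau=0\}$. Then $(\A^1\times Z,\V',\tau\cdot q^*e;g\circ q)$ is a homotopy of multiplicity at most $1$. Its values at $\lambda=1$ and $\lambda=0$ are the two given correspondences.

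(c) Apply (b), and move the support to $X\times0$ by the framing $u\cdot(T-\lambda w)$, where $u=\phi'|_Z$.
\end{proof}

\begin{lem}\label{chain}
Suppose $p=0$. Let $L$ be an essentially smooth field and let $P\in L[T]$ be nonzero. Let $h_0,h_1\in L[T]$ have the same degree $d\geq\deg P+3$ and the same leading coefficient. Assume that they are prime to $P$, congruent modulo $P$, and have no root of order $\geq3$. Then
$$[h_0]^*=[h_1]^*\colon\F(\A^1_L-\{P=0\})\to\F(L).$$
\end{lem}

\begin{proof}
Consider the affine space of polynomials $h_0+PH$ with $\deg H<d-\deg P$. Its members have no zeros on $\{P=0\}$. Vanishing to order $\geq3$ at any other given geometric point imposes three independent conditions. So the set $\Sigma$ of members with a root of order $\geq3$ has codimension at least $2$. The lines through $h_0$ or $h_1$ which meet $\Sigma$ therefore lie in a proper closed subset. Choose an $L$-point $h$ outside it. The lines joining $h$ to $h_0$ and to $h_1$ are homotopies of multiplicity at most $2$.
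\end{proof}

The next computation follows~\cite[\S13]{GP}, where the idea is credited to Neshitov. We arrange it so that no triple root occurs.

\begin{lem}\label{square}
Suppose $p=0$. If $L$ is an essentially smooth field and $v\in L^\times$, then $\langle v^2\rangle=\id$ on $\F(L)$.
\end{lem}

\begin{proof}
Write $|h|$ for the endomorphism $[h]^*pr^*$ of $\F(L)$. A linear homotopy, (T2) and Lemma~\ref{elem}(c) give
$$|vT^2|=|vT^2+T|=\langle1\rangle+\langle-1\rangle.$$
By Lemma~\ref{chain} with $P=1$, the map $|T^2(T+v)|$ is also independent of $v\in L^\times$. By (T2) and Lemma~\ref{elem}(a),(c), it equals $|vT^2|+\langle v^2\rangle$. Hence $\langle v^2\rangle=\langle1\rangle$.
\end{proof}

\section{Excision on the affine line}\label{s:line}

Let $K$ be an essentially smooth field, $S=\Spec A$ a connected smooth affine curve over $K$, and $L=K(S)$. For $x,y\in\F(L)$ we write $x\equiv_S y$ if $x-y$ comes from $\F(S)$. Fix a monic polynomial $P\in A[T]$, an element $a\in A$ with $P(a)\ne0$, and
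$$\gamma\in\F(\A^1_S-\{P=0\}).$$
Let $a^*\gamma\in\F(L)$ be the pull-back along the section $T=a$. The following proposition says that, modulo $\F(S)$, a correspondence close enough to this section along $\{P=0\}$ acts as the section does.

\begin{prop}\label{key}
Let $\phi$ be a function on an affine open $\V\subset\A^1_S$, with zero scheme $Z$ finite over $S$, such that $[\phi]$ has multiplicity at most $m$. Assume that:
\begin{itemize}
\item[(i)] the set $\{P=T-a=0\}$ is contained in $Z$;
\item[(ii)] if $p>0$, then $T-a\in(\phi,P^p)\subset\OO(\V)$ and $\phi'|_Z=1$;
\item[(iii)] if $p=0$, then $T-a-\phi\in(\phi^2,P)\subset\OO(\V)$.
\end{itemize}
Then $[\phi]$ lands in $\{P\ne0\}$ over $L$, and $[\phi]^*\gamma\equiv_S a^*\gamma$.
\end{prop}

\begin{proof}
On $Z\cap\{P=0\}$ we have $T=a$, so this set lies over $\{P(a)=0\}$. This gives the first assertion. The scheme $Z$ is finite and flat over $S$, so $Z=\{Q=0\}$ for a monic $Q\in A[T]$. Thus $\phi=eQ$ with $e\in\OO(\V)^\times$.

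Let $d$ be large, and divisible by $p$ if $p>0$. \emph{We claim} that there is a monic $h=QE\in A[T]$ of degree $d$ such that $E=e$ on $Z$, the multiplicity of $[h]$ is at most $m$, and
\begin{equation}\label{form}
h\in T-a+P^pA[T^p]\quad(p>0),\qquad h\in T-a+P\,A[T]\quad(p=0).
\end{equation}

Suppose $p>0$. The $A$-algebra $A[T]/(Q)$ is \'etale, so it is generated by $T^p$. By (ii) there is $H\in A[T^p]$ such that $Q$ divides $h=T-a+P^pH$. Adding $Q^pT^{pj}$ to $H$, for a suitable $j$, makes $h$ monic of degree $d$. Since $h'=1$, the multiplicity is $1$. On $Z$ we have $EQ'=h'=\phi'=eQ'$, whence $E=e$.

Suppose $p=0$. By (iii) there is $h_*\in A[T]$ congruent to $\phi$ modulo $Q^2$ and to $T-a$ modulo $P$. Put $h=h_*+Q^2PH$, where $H\in K[T]$ is monic of the required degree. Then $E=e$ on $Z$, and the zeros of $h$ on $Z$ have the same orders as those of $\phi$. By (i), all other zeros lie on the surface $\{QP\neq0\}$. A zero of order $\geq3$ at a given geometric point of this surface imposes three independent conditions on $H$. So a general $H$ gives multiplicity at most $2$. The claim is proved.

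Since $e$ is a unit, $\{h=0\}=Z\sqcup\{E=0\}$. A common zero of $E$ and $P$ would be a zero of $T-a$, and so would lie on $Z$ by (i). Hence the part of $[h]$ supported on $\{E=0\}$ lands in $\{P\ne0\}$ over all of $S$. By (T2) and Lemma~\ref{elem}(a),
$$[h]^*\gamma\equiv_S[\phi]^*\gamma.$$

The function $T-a$ also satisfies the hypotheses of the proposition. So, for large $d$, we get a second polynomial $h_1$ of degree $d$ and of the form~\eqref{form}, with $[h_1]^*\gamma\equiv_S[T-a]^*\gamma=a^*\gamma$. Over $L$, every polynomial of the form~\eqref{form} is prime to $P$. If $p>0$, the homotopy $(1-\lambda)h+\lambda h_1$ is monic with derivative $1$, so $[h]^*\gamma=[h_1]^*\gamma$ in $\F(L)$. If $p=0$, this equality is Lemma~\ref{chain}.
\end{proof}

\begin{cor}\label{keyet}
Let $Z\subset\A^1_S$ be finite \'etale over $S$ and contain the set $\{P=T-a=0\}$. Let $u\in\OO(Z)^\times$, with $u=1$ if $p>0$. Suppose that $T-a\in(P^N)$ and $u-1\in(P)$ in $\OO(Z)$. Then $[Z,u;\mathrm{incl}]^*\gamma\equiv_S a^*\gamma$.
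\end{cor}

\begin{proof}
Write $Z=\{Q=0\}$ with $Q$ monic. Choose $e\in A[T]$ with $eQ'=u$ on $Z$, and take $\phi=eQ$ on $\{e\ne0\}$. By Lemma~\ref{elem}(b), it suffices to check the hypotheses of Proposition~\ref{key}. Only (iii) needs an argument. Put $I=(Q,P)$ and write $T-a=xQ+yP^2$. Differentiating gives $xQ'\equiv1\equiv eQ'$ modulo $I$, so $x-e\in I$. Hence $T-a-\phi=(x-e)Q+yP^2\in I^2\subset(Q^2,P)$.
\end{proof}

Taking $Z=\{T=b\}$ and $u=1$, we obtain the following

\begin{cor}\label{keysec}
If $b\in A$ satisfies $(P(b))=(P(a))$ and $a-b\in(P(a)^N)$, then $b^*\gamma\equiv_S a^*\gamma$.
\end{cor}

We can now prove the Zariski case of Theorem~\ref{injexc}.

\begin{prop}\label{zar}
Let $P\in K[T]$ be monic and nonconstant, $Z=\{P=0\}$, and $\alpha\in\F(\A^1_K-Z)$. If the generic germ $\alpha_\eta$ comes from $\F(W)$ for some open $W\subset\A^1_K$ containing $Z$, then it comes from $\F(K)$.
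\end{prop}

\begin{proof}
After shrinking $W$, there is $\alpha_1\in\F(W)$ which agrees with $\alpha$ on $W-Z$. Choose a monic nonconstant $r\in K[T]$ which vanishes outside $W$ and is congruent to $1$ modulo $P$. Let $S=\Spec K[s]$ and $\mu\in k^\times$. On the open set $\{r\neq0\}\subset\A^1_S$ consider
$$\phi=T-s+\mu\,(r-r^{-1})^N.$$
The polynomial $r^N\phi$ has leading coefficient $\mu$ and is invertible modulo $r$. So $\{\phi=0\}$ is finite over $S$. If $p>0$, then $\phi'=1$. If $p=0$, then $\phi'=1+\mu\rho(T)$ with $\rho$ independent of $\mu$. Choose $\mu$ so that $-1/\mu$ is not a critical value of $\rho$. Then $[\phi]$ has multiplicity at most $2$.

Since $P$ divides $r-r^{-1}$, Proposition~\ref{key} applies with $a=s$. Pulling $\alpha$ and $\alpha_1$ back along the projection $\A^1_S\to\A^1_K$, we get
$$\alpha_\eta\equiv_S[\phi]^*\alpha=[\phi]^*\alpha_1\equiv_S0.$$
It remains to use $\F(S)=\F(K)$.
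\end{proof}

\section{Admissible plane curves}

In this section $U=\Spec R$ is an essentially smooth affine scheme.

\begin{defs}
An \emph{admissible curve} over $U$ is a $U$-scheme $W$ with functions $t,w$ such that:
\begin{itemize}
\item[(i)] $(t,w)\colon W\to\A^2_U$ is a closed embedding;
\item[(ii)] $t\colon W\to\A^1_U$ is \'etale;
\item[(iii)] $t+f(w)\colon W\to\A^1_U$ is finite for every nonconstant $f\in R[T]$ with invertible leading coefficient.
\end{itemize}
\end{defs}

\begin{lem}\label{plane}
Let $t\colon\bar C\to\PP^1_U$ be finite, with $t^{-1}(\A^1_U)=\Spec B$. Let $y\in B$, and let $\delta\in R[t]$ have invertible leading coefficient. Suppose that $B[1/\delta]$ is \'etale over $R[t]$, that it is generated by $y$ over $R[t][1/\delta]$, and that $y$ is invertible in it. Put
$$W=\Spec B[1/\delta],\qquad w=1/(\delta y).$$
If $w$ extends to a regular function on the open set $W\cup t^{-1}(\infty)$, then $(W,t,w)$ is admissible.
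\end{lem}

\begin{proof}
Take an equation $y^n+a_1y^{n-1}+\dots+a_n=0$ with $a_i\in R[t]$. Dividing by $y^n$ gives
$$1+a_1(\delta w)+\dots+a_n(\delta w)^n=0.$$
So $\delta w=1/y$ is invertible in the subring $R[t,w]$ of $\OO(W)$. This subring therefore contains $y$ and $1/\delta$, and equals $\OO(W)$. This proves (i), and (ii) holds by assumption.

For (iii), put $\theta=t+f(w)$, $d=\deg f$ and $g=\delta y$. Near $t^{-1}(\infty)$ and near $\{\delta=0\}$, respectively, we have
\begin{equation}\label{poles}
\frac1\theta=\frac{t^{-1}}{1+t^{-1}f(w)},\qquad\frac1\theta=\frac{g^d}{tg^d+g^df(1/g)},
\end{equation}
and the denominators are units there. So $\theta$ extends to a morphism $\bar C\to\PP^1_U$ for which $W$ is the preimage of $\A^1_U$. Thus $\theta$ is proper and affine, hence finite.
\end{proof}

\begin{constr}\label{cf}
Let $(W,t,w)$ be admissible, let $f_0\in R[T]$ be monic and nonconstant, and let $\mu\in k^\times$. Put
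$$f=\mu f_0^N,\qquad\theta=t+f(w),\qquad u=\frac{d\theta}{dt}=1+f'(w)\frac{dw}{dt}.$$
Embed $W$ in $\A^1_U\times\A^1$ by $(\theta,w)$. The morphism
$$W\times\A^1\to\A^1_U\times\A^1,\qquad(x,T)\mapsto(t(x)+f(T),T),$$
is \'etale and maps the graph $\{T=w\}$ isomorphically onto $W$. Deleting the rest of the preimage of $W$ gives an \'etale neighbourhood $\V$ of $W$. Put
$$c_f=(W,\V,T-w;pr_W)\in Fr_1(\A^1_U,W).$$
Along the fibres of $\V\to\A^1_U$ we have $dt=-f'(T)\,dT$. Hence the derivative of the framing, restricted to the support, is $u$.
\end{constr}

\begin{lem}\label{mult}
We have $u\equiv1$ modulo $f_0(w)$. If $p>0$, then $u=1$ and $c_f$ has multiplicity at most $1$. If $p=0$, fix a geometric fibre of $W\to U$. For all but finitely many $\mu$, the zeros of $u$ on this fibre are simple, and $c_f$ has multiplicity at most $2$ on it.
\end{lem}

\begin{proof}
The polynomial $f'$ is divisible by $f_0$, and is zero if $p>0$. The multiplicity of $c_f$ is the largest ramification index of $\theta$ on a geometric fibre. If $p=0$, the ramification index at a point is $1+\operatorname{ord}(u)$. Write $u=1+\mu\rho$. It suffices that $-1/\mu$ is not a critical value of $\rho$ on the given fibre.
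\end{proof}

\section{Local injectivity and purity}

The aim of this section is to prove Theorems~\ref{inj} and~\ref{purity}. Both follow from one homotopy, by the method of Voevodsky~\cite{Voe1} and Ojanguren--Panin~\cite{OP}.

\begin{prop}\label{move}
Let $X$ be an irreducible smooth affine variety of dimension $n\geq1$ with function field $K$. Let $Y\subsetneq X$ be closed, $x\in X$, $U=\Spec\OO_{X,x}$, and let $can\colon U\to X$ be the canonical map. There are $c\in Fr_1^{\leq m}(\A^1_U,X)$ and $b\in k$ such that:
\begin{itemize}
\item[(a)] the restriction $c_b$ of $c$ to $U\times b$ lands in $X-Y$;
\item[(b)] the restriction $c_0$ is the disjoint union of a part $c_0'$ landing in $X-Y$ and a part with support $\Delta\cong U$, on which the framing has derivative $1$ and the map to $X$ is $can$;
\item[(c)] if $Y$ has codimension at least $2$, then $c$ lands in $X-Y$ over $\A^1_K$.
\end{itemize}
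\end{prop}

\begin{proof}
\emph{Step 1: a projection.} Let $\Omega$ be an algebraic closure of $k(x)$, and let $\bar x\in X(\Omega)$ be the corresponding point. Embed $X$ in an affine space, and let $\pi\colon X\to\A^n$ be given by $n$ general polynomials of degree at most $2$. Their quadratic parts have no common zero on the $(n-1)$-dimensional boundary of $X$ in projective space, so $\pi$ is finite.

The map $\pi$ is \'etale at $\bar x$. For $x'\neq\bar x$ in $X(\Omega)$, the difference of the values at $x'$ and $\bar x$ and the differential at $x'$ of a polynomial of degree at most $2$ can be prescribed independently. So the conditions that $\pi(x')=\pi(\bar x)$ and that $d\pi$ is singular at $x'$ have codimension $n+1$. Hence $\pi$ is \'etale along the whole fibre through $\bar x$.

A general polynomial $y$ takes distinct nonzero values on this geometric fibre. By Nakayama's lemma there is a nonconstant $\delta\in k[\A^n]$ with $\delta(\pi(x))\neq0$ such that, over $\{\delta\ne0\}$, the map $\pi$ is \'etale and $y$ is an invertible generator of the algebra $\pi_*\OO_X$.

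Let $\bar\pi\colon\bar X\to\PP^n$ be the normalization of $\PP^n$ in $K$. Then $\bar\pi^{-1}(\A^n)=X$. Let $H_\infty$ be the hyperplane at infinity and $H_\delta$ the closure of $\{\delta=0\}$. Replace $\delta$ by a power so that $\delta y$ has a pole along every prime divisor of $\bar X$ over $H_\infty$. By normality, $w=1/(\delta y)$ is then regular on $\bar\pi^{-1}(\PP^n-H_\delta)$.

\emph{Step 2: the correspondence.} For a general $v\in k^n$, extend the map $t\mapsto\pi\circ can+tv$ to a morphism $\ell\colon\PP^1_U\to\PP^n$. The point at infinity in the direction $v$ lies neither on $H_\delta$ nor on the closure of $\pi(Y)$. Put $\bar C=\PP^1_U\times_{\PP^n}\bar X$. Lemma~\ref{plane}, applied to the pull-backs of $\delta$ and $y$, gives an admissible curve $W\subset\bar C$ over $U$.

The curve $W$ has the section $\Delta=(0,can)$ and a projection $q\colon W\to X$. The set $q^{-1}(Y)$ meets the geometric closed fibre $W_\Omega$ in a finite set $\Phi$. Put $w_0=\Delta^*w$ and apply Construction~\ref{cf} with $f_0=T-w_0$. Thus
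$$\theta=t+\mu(w-w_0)^N.$$
Put $c=q\circ c_f$.

Along $\Delta$ we have $\theta=0$ and $u=1$, so $\Delta$ is open and closed in $\theta^{-1}(0)$. At a point of $\Phi$ not on $\Delta$, the functions $t$ and $w-w_0$ do not both vanish. So for all but finitely many $\mu$, the function $\theta$ is nonzero at every such point. Choose $b\in k$ outside $\theta(\Phi)$. The schemes $\theta^{-1}(0)-\Delta$ and $\theta^{-1}(b)$ are finite over the local scheme $U$, and their closed fibres miss $q^{-1}(Y)$. This proves (a) and (b).

The morphism $\ell\colon\A^1_U\to\A^n$ is flat, and hence so is $q$. Therefore the points of the curve $W_K$ map to points of codimension at most $1$ in $X$. This proves (c).

\emph{Step 3: the multiplicity.} If $p>0$, use Lemma~\ref{mult}. Suppose $p=0$. We show that, for general $v$, the locus $\{u=0\}\subset W$ is closed in $\bar C$, and so is proper over $U$. This suffices: by Lemma~\ref{mult}, its closed subset $\{u=du=0\}$ misses the closed fibre for general $\mu$, and is then empty.

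Give $H=H_\delta\cup H_\infty$ and $D=\bar\pi^{-1}(H)$ their reduced structures. There is a closed subset $\Sigma\subset H$ of dimension at most $n-2$ such that, over $\PP^n-\Sigma$, the varieties $\bar X$ and $H$ are smooth and $D\to H$ is \'etale. In particular $\bar\pi$ is flat there. The point $\pi(\bar x)$ is not on $H$. Projection from it is a finite map $H_\Omega\to\PP^{n-1}_\Omega$, which is \'etale over a dense open set. So for general $v$ the line through $\pi(\bar x)$ in the direction $v$ misses $\Sigma$ and meets $H$ transversally.

Since $U$ is local, it follows that $\ell^{-1}(\Sigma)=\emptyset$ and that $\ell^{-1}(H)$ is \'etale over $U$. Hence $\bar C$ is flat over $\PP^1_U$, and the pull-back $D_U\subset\bar C$ of $D$ is \'etale over $U$. A local equation $z$ of $D$ thus cuts out reduced points on the geometric fibres of $\bar C\to U$. So $\bar C$ is smooth over $U$ along $D_U$, and $dz$ generates $\Omega^1_{\bar C/U}$ there.

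Every point of $\bar C-W$ lies on $D_U$. The zeros of $\delta y$ on $X$, and of a local equation of $H_\infty$ on $\bar X$, lie on $D$. So near such a point, $\delta y$ (if $t$ is finite there) or $1/t$ (if $t=\infty$) is a unit times a positive power of $z$. By~\eqref{poles} we get $\theta=\epsilon z^{-j}$, with $\epsilon$ a unit and $j>0$. Then
$$d\theta=z^{-j-1}(-j\epsilon\,dz+z\,d\epsilon)$$
has no zeros in $W$ near this point. Thus the closure of $\{u=0\}$ does not meet $\bar C-W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
By passage to the limit we may assume that $U=\Spec\OO_{X,x}$, with $\dim X\geq1$. After shrinking $X$, an element of the kernel comes from some $\alpha\in\F(X)$ which vanishes on a dense open set $X-Y$. By Proposition~\ref{move} and Lemma~\ref{elem}(c),
$$can^*\alpha=c_0^*\alpha-(c_0')^*\alpha=c_b^*\alpha-(c_0')^*\alpha=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{purity}]
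By passage to the limit we may assume that $X$ is an irreducible smooth variety. The map is injective by~\eqref{generic}. Let $\alpha\in\F(X-Y)$ and $x\in X$. Apply Proposition~\ref{move} to an affine neighbourhood of $x$. By (c), $c^*\alpha$ is defined in $\F(\A^1_K)=\F(K)$. Comparing its values at $0$ and $b$, we find that the generic germ of $\alpha$ is that of $c_b^*\alpha-(c_0')^*\alpha\in\F(U)$. So the germ extends to a neighbourhood of $x$. By~\eqref{generic}, these local extensions agree with each other and with $\alpha$.
\end{proof}

\section{Preliminaries for the \'etale excision}

Let $U=\Spec R$, $P$, $Z$ and $\pi\colon C\to\A^1_U$ be as in Theorems~\ref{injexc} and~\ref{surexc}. We regard $\pi$ as a function on $C$, and $Z$ as the divisor $\{P(\pi)=0\}$. In this section we approximate $\pi$ along $Z$ by a finite morphism.

\begin{prop}\label{approx}
There are an open set $W\subset C$ containing $Z$, functions $t,w$ making $W$ an admissible curve, and a choice of $f$ in Construction~\ref{cf} such that:
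\begin{itemize}
\item[(a)] $\theta\equiv\pi$ modulo $P(\pi)^N$;
\item[(b)] $u\equiv1$ modulo $P(\pi)$, and $u=1$ if $p>0$;
\item[(c)] $c_f$ has multiplicity at most $m$;
\item[(d)] $\theta$ is \'etale at every point of $\theta^{-1}(Z)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a compactification.} We use the standard contraction argument, cf.~\cite[\S6.7]{BLR}. By Zariski's main theorem, $C$ is open in a scheme $C_1$ finite over $\PP^1_U$. Being finite over $U$, the scheme $Z$ is closed in $C_1$, and it is an effective Cartier divisor. Let $e$ be the canonical section of $\OO(Z)$.

Since $Z$ is affine, the maps $H^1(C_1,\OO((n-1)Z))\to H^1(C_1,\OO(nZ))$ are surjective. These are finitely generated $R$-modules, so the maps are bijective for large $n$. For such $n$, there is a section $s$ of $\OO(nZ)$ without zeros on $Z$. Let $C_1\to\bar C\to\PP^1_U$ be the Stein factorization of $(e^n:s)$. The points of $Z$ are isolated in their fibres. Hence $C_1\to\bar C$ is an open embedding near $Z$~\cite[4.4.1]{EGA}.

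After shrinking $C$ around $Z$, we may therefore assume that $C$ is open in $\bar C$. On $\bar C$ the divisor $nZ$ is the pull-back of a section of $\PP^1_U$ under a finite map, so $Z$ is ample. The closed set $\bar C-C$ misses $Z$, so it is finite over $U$.

\emph{Step 2: the function $t$.} Let $\Omega$ be an algebraic closure of the residue field of $R$. Then $C_\Omega$ is a smooth curve with finite complement in $\bar C_\Omega$. Take $n$ so large that $\OO(nZ)$ and $\OO((n-N)Z)$ are very ample on $\bar C$, and that every section of $\OO(nZ)$ over the subscheme $NZ$ extends to $\bar C$. In a very ample linear system, vanishing at a given point is one condition, and vanishing twice at a given point of $C_\Omega$ is two independent conditions.

Let $s_0$ be a general section of $\OO(nZ)$. Its zeros on $\bar C_\Omega$ are simple and lie in $C_\Omega-Z_\Omega$. Choose a section equal to $\pi s_0$ on $NZ$. Add to it $e^N$ times a general section of $\OO((n-N)Z)$, and call the result $s_1$. Then $s_0$ and $s_1$ have no common zeros on $\bar C_\Omega$, and hence none on $\bar C$.

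For each root $a\in\Omega$ of $P$, the zeros of $s_1-as_0$ on $\bar C_\Omega$ lie in $C_\Omega$ and are simple. Away from $Z$ this is the dimension count above. Along $Z$ it holds because $s_1-as_0\equiv(\pi-a)s_0$ modulo $P(\pi)^N$, and $N\geq2$.

Thus $t=s_1/s_0\colon\bar C\to\PP^1_U$ is a finite morphism, equal to $\pi$ on $NZ$. Let $\Lambda\subset\PP^1_U$ be the finite set of closed points of $Z\cup\infty$. We have shown that $t^{-1}(\Lambda)$ lies in $C$ and that $t$ is \'etale at its points.

\emph{Step 3: the function $w$.} Let $s_2$ be a general section of $\OO(nZ)$, and put $y=s_2/s_0$. The section $s_2$ has no zeros over $\Lambda$. The function $y$ separates the geometric points over each root of $P$ in $\Omega$, and $y/t=s_2/s_1$ separates those over $\infty$. By Nakayama's lemma, $\Lambda$ has an open neighbourhood $O\subset\PP^1_U$ such that $t^{-1}(O)$ lies in $C$, is \'etale over $O$, and contains no zero of $s_2$, and such that $y$ generates the algebra $t_*\OO_{\bar C}$ over $O\cap\A^1_U$.

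The complement of $O$ lies in $\A^1_U-Z$ and is finite over $U$. So its ideal contains a monic polynomial $\delta_0$, and a polynomial $\delta_1\equiv1$ modulo $P$. For large $j$ the polynomial $\delta=\delta_1+P^j\delta_0$ is monic, vanishes outside $O$, and equals $1$ on $Z$. The function $w=1/(\delta(t)y)=s_0/(\delta(t)s_2)$ is regular along $t^{-1}(\infty)$. By Lemma~\ref{plane} we obtain an admissible curve $W$, with $Z\subset W\subset C$.

\emph{Step 4: the polynomial $f$.} Choose a monic nonconstant $f_0\in R[T]$ such that $f_0(w)$ vanishes on the scheme $Z$. Then (a) holds. Lemma~\ref{mult} gives (b), and it gives (c) for general $\mu$ because $U$ has at most two points.

If $p>0$, then (d) follows from (b). If $p=0$, it suffices to show that $\theta-a$ has simple zeros on $W_\Omega$ for each root $a\in\Omega$ of $P$. At a zero where $f_0(w)=0$, we have $u=1$. The remaining zeros form the fibre over $\mu$ of the function $(a-t)/f_0(w)^N$. They are simple unless $\mu$ is one of its finitely many critical values.
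\end{proof}

\section{Proofs of the excision theorems}

We keep the data of Proposition~\ref{approx}, and regard $c=c_f$ as an element of $Fr_1^{\leq m}(\A^1_U,C)$. Since $\theta=\pi$ on $Z$, it lands in $C-Z$ over $\A^1_U-Z$.

\begin{proof}[Proof of Theorem~\ref{injexc}]
Let $\alpha_1\in\F(C)$ extend $\pi^*\alpha$. Let $s$ be the coordinate on the source $\A^1_K$ of $c$. By (d), there is an affine open $S=\Spec A\subset\A^1_K$ containing $Z$ such that $W_S=\theta^{-1}(S)$ is finite \'etale over $S$. The function $w$ embeds $W_S$ in $\A^1_S$. Hence $\pi=\tau(w)$ on $W_S$ for some $\tau\in A[T]$. Adding a multiple of the equation of $W_S$, we make $\tau$ monic and nonconstant. Put
$$P_1=P(\tau(T)),\qquad\gamma=\tau^*\alpha\in\F(\A^1_S-\{P_1=0\}).$$

On $W_S$ we have $P_1=P(\pi)$. By (a), $\theta$ maps the subscheme $\{P_1^N=0\}$ of $W_S$ isomorphically onto the subscheme $\{P(s)^N=0\}$ of $S$. So there is $a\in A$ such that $T-a\in(P_1^N)$ on $W_S$. The element $b=\tau(a)$ is congruent to $s$ modulo $P(s)^N$, because $\tau(a)=\tau(w)=\pi=\theta$ on this subscheme. Since $N\geq2$, we may shrink $S$ around $Z$ so that $P_1(a)=P(b)$ is a unit times $P(s)$. Then the set $\{P_1=T-a=0\}$ is the graph of $a$ over $Z$, which lies in $W_S$.

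In view of (b), Corollary~\ref{keyet} applies to $W_S$, $P_1$ and $a$. Together with Lemma~\ref{elem}(b) and Corollary~\ref{keysec}, it gives in $\F(K(s))$
$$c^*\alpha_1=c^*\pi^*\alpha=[W_S,u;\mathrm{incl}]^*\gamma\equiv_S a^*\gamma=b^*\alpha\equiv_S s^*\alpha=\alpha_\eta.$$
The first term is defined on all of $\A^1_K$. So $\alpha_\eta$ comes from $\F(S)$, and Proposition~\ref{zar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surexc}]
Put $\gamma=c^*\beta\in\F(\A^1_U-Z)$, and let $K$ be the function field of $U$. The points of $Z$ of codimension $1$ in $C$ are those of $Z_K$. By Theorem~\ref{purity} and~\eqref{generic}, it suffices to extend $\pi^*\gamma-\beta$ over each point $z\in Z_K$. As $\F$ is a Nisnevich sheaf and $\OO_{C,z}$ is a discrete valuation ring, it suffices to do so over the henselization $\OO^h_{C,z}$.

By (a) and (b), $z$ has a connected affine neighbourhood $S\subset W_K$ on which $u$ is invertible and $(P(\theta))=(P(\pi))$. Pull $c$ back along the map $\theta\colon S\to\A^1_U$. The support becomes $S\times_{\A^1_U}W$. It contains the diagonal as an open and closed subscheme, because $\theta$ is \'etale at the points of $S$.

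Suppose a point of this support has its second projection in $Z$. Then $P(\theta)$, and hence $P(\pi)$, vanishes at its first projection. So the point belongs to $Z\times_{\A^1_U}Z$. This lies on the diagonal, since $\theta|_Z$ is a closed embedding. Hence the part of the correspondence away from the diagonal lands in $C-Z$ over all of $S$. By Corollary~\ref{keysec}, (T2) and Lemma~\ref{elem}(c),
$$\pi^*\gamma\equiv_S\theta^*\gamma\equiv_S\langle u\rangle\beta.$$
If $p>0$, then $u=1$ and we are done. If $p=0$, then $u(z)=1$, so $u$ is a square in $\OO^h_{C,z}$. By Lemma~\ref{square}, $\langle u\rangle\beta=\beta$ over the fraction field of this ring.
\end{proof}

\section{Homotopy invariance of cohomology}\label{s:coh}

In this section we prove Theorem~\ref{main}(1) for infinite $k$. Put $\G=\F_{\nis}$ and write $H^n(X)$ for $H^n_{\nis}(X,\G)$. By Theorem~\ref{H0}, Theorems~\ref{purity} and~\ref{surexc} apply to $\G$. Over a perfect field, the passage from $H^1$ to higher cohomology is also covered by a theorem of Morel~\cite{Mo,Ba2}. As $k$ may be imperfect, we treat all degrees directly.

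We use Gabber's presentation lemma~\cite[Theorem~3.1.1]{CHK} in the following form. \emph{Let $X$ be an irreducible smooth variety over an infinite field, $Y\subsetneq X$ closed, and $x\in Y$. There are an open neighbourhood $X'$ of $x$, a smooth variety $V$, and a morphism $X'\to\A^1_V$ which identifies $Y'=Y\cap X'$ with a closed subscheme of $\A^1_V$ finite over $V$, and is an \'etale neighbourhood of that subscheme.}

\begin{thm}\label{Hn}
For every $n\geq1$:
\begin{itemize}
\item[$(A_n)$] $H^n(X)\to H^n(\A^1_X)$ is bijective for every smooth $X$;
\item[$(L_n)$] $H^n(U)=0$ for every essentially smooth local scheme $U$.
\end{itemize}
\end{thm}

We argue by induction. Fix $n\geq1$, and assume $(A_j)$ and $(L_j)$ for $0<j<n$. For the projection $pr\colon\A^1_X\to X$ we then have $pr_*\G=\G$, and $R^jpr_*\G=0$ for $0<j<n$. So there is an exact sequence
\begin{equation}\label{leray}
0\to H^n(X)\to H^n(\A^1_X)\to H^0(X,R^npr_*\G).
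\end{equation}
The stalk of $R^npr_*\G$ at $x\in X$ is $H^n(\A^1_U)$, where $U=\Spec\OO^h_{X,x}$.

\begin{lem}\label{hens}
Let $U$ be an essentially smooth henselian local scheme, with $\dim U\leq1$ if $n=1$. If $Z\subset\A^1_U$ is closed and finite over $U$, then $H^n_Z(\A^1_U)\to H^n(\A^1_U)$ is zero.
\end{lem}

\begin{proof}
If $n=1$, enlarge $Z$ to the zero scheme of a monic nonconstant polynomial. If $n\geq2$, we may assume that $Z$ is connected, hence local; let $z$ be its closed point.

Let $\xi\in H^n_Z(\A^1_U)$. The henselization of $\A^1_U$ along $Z$ is a finite disjoint union of henselian local schemes. So there is an \'etale neighbourhood $\pi\colon C\to\A^1_U$ of $Z$ such that $\xi$ maps to zero in $H^n(C)$. Under the excision isomorphism $H^n_Z(\A^1_U)=H^n_Z(C)$, we then have $\xi=\partial\beta$ with $\beta\in H^{n-1}(C-Z)$. If $n=1$, Theorem~\ref{surexc} gives $\xi=\partial\gamma$ with $\gamma\in\G(\A^1_U-Z)$, as required.

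Let $n\geq2$. Delete from $C$ the connected components of the closed fibre which do not contain $z$. Let $\eta$ be the generic point of the remaining component. By $(L_{n-1})$, the class $\beta$ vanishes on $\Spec\OO_{C,\eta}$. So it vanishes on $C-Z'$, for some closed set $Z'\supset Z$ not containing $\eta$.

The closed fibre of $Z'\to U$ is finite, and $U$ is henselian. So $Z'$ has an open and closed part which is finite over $U$ and local with closed point $z$. This part contains $Z$. Deleting the rest of $Z'$ from $C$, we may assume that it is all of $Z'$. The finite morphism $Z'\to\A^1_U$ has fibre $\Spec k(z)=\Spec k(\pi(z))$ over $\pi(z)$. By Nakayama's lemma it is a closed embedding. Hence $Z'$ is open and closed in $\pi^{-1}(\pi(Z'))$. Deleting its complement there makes $C$ an \'etale neighbourhood of $Z'$. The image of $\xi$ in $H^n_{Z'}(\A^1_U)=H^n_{Z'}(C)$ is now $\partial(\beta|_{C-Z'})=0$.
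\end{proof}

\begin{lem}\label{finsupp}
Let $X$ be smooth and let $Z\subset\A^1_X$ be closed and finite over $X$. A class $\xi\in H^n(\A^1_X)$ which vanishes outside $Z$ comes from $H^n(X)$.
\end{lem}

\begin{proof}
For $n\geq2$ this follows from Lemma~\ref{hens} and~\eqref{leray}. Let $n=1$. By Lemma~\ref{hens}, the section of $R^1pr_*\G$ defined by $\xi$ vanishes at all points of codimension at most $1$. So it vanishes outside a closed set $Y$ of codimension at least $2$. Let $i_0$ be the zero section. By~\eqref{leray}, the class $\xi-pr^*i_0^*\xi$ vanishes on $\A^1_{X-Y}$. Let $j\colon\A^1_{X-Y}\to\A^1_X$ be the inclusion. Theorem~\ref{purity} gives $\G=j_*j^*\G$ on the small Nisnevich site. Hence $j^*$ is injective on $H^1$, and $\xi=pr^*i_0^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hn}]
Let $M$ be $\Spec k$ or $\A^1_k$. Let $X$ be irreducible and smooth with function field $K$, and let $U=\Spec\OO_{X,x}$. We show that $H^n(U\times M)=0$.

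First, $H^n(\Spec K\times M)=0$. This is clear for $M=\Spec k$. For $M=\A^1_k$ it follows from Lemma~\ref{hens}, since every class on $\A^1_K$ vanishes outside a finite set. So, after shrinking $X$, a given class on $U\times M$ comes from a class $\xi\in H^n_{Y\times M}(X\times M)$, with $Y\subsetneq X$ closed. We may assume that $x\in Y$.

Take $X'\to\A^1_V$ as in Gabber's lemma. Since $k$ is infinite, we may shrink $V$ around the image of $x$ so that a constant section of $\A^1_V$ misses $Y'$. By excision, the image of $\xi$ in $H^n(X'\times M)$ is the pull-back of a class $\xi'\in H^n(\A^1_{V\times M})$ which vanishes outside $Y'\times M$. By Lemma~\ref{finsupp}, $\xi'$ comes from $V\times M$. Restricting to the constant section gives $\xi'=0$.

The case $M=\Spec k$ gives $(L_n)$ by passage to the limit. The case $M=\A^1_k$ gives $R^npr_*\G=0$, and $(A_n)$ follows from~\eqref{leray}.
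\end{proof}

The statements $(L_n)$ say that the higher direct images of $\G$ from the Nisnevich site to the Zariski site vanish. So the two cohomologies of $\G$ agree. Together with Theorem~\ref{H0}, this proves Theorem~\ref{main}(1) for infinite fields.

\section{Finite base fields}\label{s:finite}

Let $k$ be finite, and let $\F$ be an $\A^1$-invariant $1$-framed presheaf with $\sigma_X^*=\id$. Put $\G=\F_{\nis}$. We reduce to the infinite field $k'=k(s)$. For full framed transfers, reductions to infinite fields are given in~\cite{DKy,EHKSY}; here the homotopy has to be \'etale.

\begin{lem}\label{retract}
For every nonempty open $B\subset\A^1_k$ there are a finite \'etale $k$-scheme $E$ and a morphism $E\to B$ such that the maps of presheaves $\F\to\F(-\times E)$ and $\G\to\G(-\times E)$ have retractions.
\end{lem}

\begin{proof}
Let $P\in k[T]$ be monic and separable, and vanish at $0$ and outside $B$. The algebra $k[T]/(P)$ is generated by $T^p$. So there is a polynomial $H$ with $\deg H<\deg P$ and $H(T^p)\equiv1-T$ modulo $P$. The family
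$$h_\lambda=T+P^p+\lambda H(T^p)$$
is monic with derivative $1$. Both $h_1$ and $h_0/T$ are congruent to $1$ modulo $P$. So their zero schemes $E_1$ and $E_0$ lie in $B$. Let $res_i\colon\F(X)\to\F(X\times E_i)$ be the pull-back, and put $tr_i=[X\times E_i,1;\id]^*$. The homotopy $h_\lambda$, (T2) and Lemma~\ref{elem} give
$$\id=tr_1\circ res_1-tr_0\circ res_0\quad\text{on }\F(X).$$
These maps are natural in $X$. By Lemma~\ref{sheafify} they are defined on $\G$, where the identity holds because it holds locally. Take $E=E_0\sqcup E_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) for finite $k$]
Smooth $k'$-varieties are essentially smooth over $k$. So $\F$ defines an $\A^1$-invariant $1$-framed presheaf on $Sm/k'$, whose associated sheaf is given by $\G$. The theorem is known for it.

Direct image along a finite morphism is exact in the Nisnevich topology. So by Lemma~\ref{retract}, the map $H^n_{\nis}(X,\G)\to H^n_{\nis}(X\times E,\G)$ is injective for all $n\geq0$. It factors through $H^n_{\nis}(X\times B,\G)$. Taking the colimit over $B$, we find that $H^n_{\nis}(X,\G)\to H^n_{\nis}(X_{k'},\G)$ is injective. Apply this to $\A^1_X$. A class on $\A^1_X$ which vanishes on $X\times0$ vanishes over $k'$, and hence is zero. So $\G$ is strictly $\A^1$-invariant.

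Now let $R=\OO_{X,x}$, with maximal ideal $\mathfrak m$. The localization $R'$ of $R[s]$ at $\mathfrak mR[s]$ is a local ring of $X_{k'}$. Let $\delta\in R[s]-\mathfrak mR[s]$. Choose $B$ to omit the finitely many closed points of $\A^1_k$ lying under zeros of $\delta$ modulo $\mathfrak m$. Then $\delta$ is invertible on $\Spec R\times E$. It follows that
$$\F(R)\to\F(R')\qquad\text{and}\qquad H^n_{\nis}(R,\G)\to H^n_{\nis}(R',\G)$$
are injective. Hence Theorem~\ref{inj} and the statements $(L_n)$ hold over $k$. The former, applied to the kernel and cokernel of $\F\to\G$, gives $\F_{\zar}=\G$. The latter give the equality of Zariski and Nisnevich cohomology.
\end{proof}

\section{Two counterexamples in characteristic zero}\label{s:counter}

In this section we prove Theorem~\ref{main}(2). Thus $\chr k=0$ and $m=1$. Both examples have transfers along all finite \'etale morphisms, compatible with composition. They use a covering of the line by two $\A^1$-rigid open sets, as does~\cite[\S3, Example~2.7]{MV}.

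For $Y\in Sm/k$, let $\ZZ(Y)$ be the free \'etale sheaf of abelian groups on $Y$. Let $X$ be connected and essentially smooth, and let $\bar K$ be an algebraic closure of its function field. The stalk of $\ZZ(Y)$ at a strict henselization $R$ of $X$ is the free abelian group on $Y(R)$. For every embedding $R\subset\bar K$ over $X$, the map $Y(R)\to Y(\bar K)$ is injective. So a section of $\ZZ(Y)$ over $X$ is determined by its germ $\sum n_i[f_i]$, where the $f_i\in Y(\bar K)$ are distinct and $n_i\neq0$. Moreover,
\begin{equation}\label{unram}
f_i\in Y(R)\quad\text{for every $i$ and every such }R\subset\bar K.
\end{equation}

\begin{lem}\label{rigid}
If $Y\subsetneq\A^1_k$ is open, then $\ZZ(Y)$ is $\A^1$-invariant.
\end{lem}

\begin{proof}
Sections over $\A^1_X$ inject into sections over $\A^1_{\bar K}$. So it suffices to show that the latter are constant. By~\eqref{unram}, each $f_i$ in the germ of such a section generates an extension of $\bar K(T)$ which is unramified over $\A^1_{\bar K}$. In characteristic zero this line is simply connected, so $f_i\in\bar K(T)$. By~\eqref{unram} again, $f_i$ is a morphism $\A^1_{\bar K}\to Y$. It is therefore constant.
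\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Put $Y_0=\A^1-\{0\}$, $Y_1=\A^1-\{1\}$ and $Y_{01}=Y_0\cap Y_1$. Let $\F$ be the presheaf cokernel of
$$\ZZ(Y_{01})\xrightarrow{(+,-)}\ZZ(Y_0)\oplus\ZZ(Y_1).$$
It has finite \'etale transfers, and it is $\A^1$-invariant by Lemma~\ref{rigid}. The sections $([\id],0)\in\F(Y_0)$ and $(0,[\id])\in\F(Y_1)$ agree on $Y_{01}$. So they define a section of $\F_{\nis}$ over $\A^1$. The natural map $\F_{\nis}\to\ZZ(\A^1)$ sends it to $[\id]$, whose restrictions to $0$ and $1$ are different. Hence $\F_{\nis}$ is not $\A^1$-invariant.

Next let $\G=\ZZ(\mathbb G_m)$. It is an $\A^1$-invariant sheaf with finite \'etale transfers. Consider the section $\beta=[T(T-1)]\in\G(Y_{01})$. If $H^1_{\nis}(\A^1,\G)$ were zero, the Mayer--Vietoris sequence would give $\beta=\gamma_0-\gamma_1$ with $\gamma_i\in\G(Y_i)$. By~\eqref{unram}, a rational function occurring in the germ of $\gamma_0$ is a unit at $1$, and one occurring in the germ of $\gamma_1$ is a unit at $0$. So $T(T-1)$ occurs in neither germ, a contradiction.
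\end{proof}

\begin{rem}
The level in Theorem~\ref{main} cannot be lowered either, over any field. Level zero means no transfers at all. In that case both examples work with the free Nisnevich sheaves in place of $\ZZ(Y)$, since their sections over a connected smooth $X$ form the free abelian group on $Y(X)$.
\end{rem}

\end{document}
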